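\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\allowdisplaybreaks

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\renewcommand{\thesubsection}{\arabic{subsection}}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\x{\times}
\def\ep{\varepsilon}
\def\ze{\zeta}
\def\om{\omega}
\def\ga{\gamma}
\def\la{\lambda}
\def\D{\mathcal D}
\def\Id{\operatorname{Id}}

\begin{document}
\title[Lipschitz geometry of the unit ball]
{Lipschitz geometry of the unit ball in the classical Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In infinite dimensions the unit sphere is a Lipschitz retract of the unit ball, and an old problem asks whether the two are Lipschitz equivalent. Here we show that they are in $c_0$, in $C[0,1]$, and in every infinite-dimensional $L_p(\mu)$, $1\le p\le\infty$. More generally, a Banach space which contains $c_0$, or a complemented copy of some $\ell_p$, is Lipschitz equivalent to its closed half-spaces, and its closed unit ball is Lipschitz homogeneous.
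\end{abstract}

\maketitle

\subsection{Introduction}
The closed unit ball of Hilbert space is homeomorphic to its unit sphere \cite{Klee}, and the topological classification of infinite-dimensional convex sets is well understood \cite{BP}. Much less is known about Lipschitz maps. In \cite{BS} it was shown that the sphere $S_X$ of an infinite-dimensional normed space $X$ is a Lipschitz retract of the closed ball $B_X$. This left open whether $B_X$ and $S_X$ are Lipschitz equivalent, and whether a bi-Lipschitz homeomorphism of $B_X$ can move a boundary point to the center; see \cite[Chap.~9]{BL} and \cite{Nahum}. For Hilbert space it was proved in \cite{Ives} that the first question amounts to asking whether a half-space is Lipschitz equivalent to the whole space. We know of no published answer in any of the classical spaces.

We write $N\approx N'$ if there is a bi-Lipschitz homeomorphism from $N$ onto $N'$.

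\begin{theorem*}
Let $X$ be a real Banach space which contains an isomorphic copy of $c_0$, or a complemented isomorphic copy of $\ell_p$ for some $1\le p<\infty$.
\begin{enumerate}
\item Every closed half-space $X_+$ of $X$ satisfies $X_+\approx X$.
\item $B_X\approx S_{X\oplus\R}$, and the bi-Lipschitz homeomorphisms of $B_X$ act transitively.
\item If $X$ is isomorphic to $X\oplus\R$, then $B_X\approx S_X$.
\end{enumerate}
\end{theorem*}

Thus (1) and (2) hold for all infinite-dimensional spaces $C(K)$ and $L_p(\mu)$, $1\le p\le\infty$. The hypothesis of (3) holds if $X$ has a complemented copy of $c_0$ or of $\ell_p$, $1\le p\le\infty$. This covers all these $L_p(\mu)$ and, by Sobczyk's theorem, all separable spaces containing $c_0$. We do not decide whether (1) and (2) hold in every infinite-dimensional Banach space.

\subsection{The setting}\label{setting}
Norms are written $|\cdot|$, and finite products carry the sum metric unless stated otherwise. The sign $\asymp$ means equality up to bounded positive factors. In polar coordinates $r,r'\ge0$, $u,u'\in S_X$, every normed space is a warped product up to a constant:
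\begin{equation*}\tag{a}
|ru-r'u'|\le |r-r'|+\min(r,r')|u-u'|\le 3|ru-r'u'|\,.
\end{equation*}
So a bi-Lipschitz map between subsets of spheres has a bi-Lipschitz radial extension. Also, the pair $(B_X,S_X)$ depends up to $\approx$ only on the isomorphism class of $X$.

Homeomorphisms $g_t$ of a metric space, indexed by another metric space, form a \emph{Lipschitz family} if both maps $(t,x)\mapsto g_t^{\pm1}(x)$ are Lipschitz. Then $(t,x)\mapsto(t,g_t(x))$ is bi-Lipschitz. Let $A_t$ be positively homogeneous homeomorphisms of $X$ such that $(t,u)\mapsto A_t^{\pm1}u$ are bounded and Lipschitz for $u\in S_X$. By (a), the norm preserving maps
\[
\hat A_t(ru)=r\,A_tu/|A_tu|
\]
form a Lipschitz family on $S_X$ and on each ball about $0$. The maps $x\mapsto x+|x|a$ with $|a|\le\frac12$ are of this kind, by the contraction principle. We call the resulting family $\beta_a$. Note that $\beta_{u'-u}(u)=u'$ for $u,u'\in S_X$ with $|u-u'|\le\frac12$.

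A metric space is \emph{quasiconvex} if any two points are joined by a path whose length is at most a fixed multiple of their distance. A map on such a space is Lipschitz if it is uniformly Lipschitz on the members of a locally finite closed cover; we call this \emph{gluing}. Spheres in normed spaces of dimension $\ge2$ are quasiconvex. Hence so is the complement of a uniformly separated family of open unit balls.

Up to Sect.~\ref{cone} we fix $1\le p<\infty$ and let $Y=\ell_p$, with closed ball $B$, open ball $B^\circ$ and sphere $S$. We write $Y=\R u_0\oplus_p Y'$, where $u_0\in S$ and $Y'=\ell_p(\Z)$ has the basis $(e_j)$. The coordinate along $u_0$ is $u_0^*$. By \cite{BS} the identity of $S$ is Lipschitz homotopic to a constant. So there is a Lipschitz map
\[
\rho:Y\to S\,,\qquad \rho(0)=u_0\,,\qquad \rho(v)=v/|v|\ \text{ for }|v|\ge1\,.
\]

\subsection{Overview}
The main work is to prove $Y\approx[0,\infty)\x Y$. We use two changes of coordinates similar to those with which Bruveris and Michor \cite{BM} study the Fisher--Rao metric. They map densities to $L^2$ by the square root, and then pass to polar coordinates, where the metric is a warped product over a half-line with the sphere as fiber.

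We use polar coordinates to view $Y$ as a family of spheres $rS$ over $[0,\infty)$, which degenerates at the tip $r=0$. In Sect.~\ref{cone} we show that, after multiplication by a weighted product $Q$ of spheres of all sizes $2^k$, this cone is equivalent to its base. If $Y\approx Q\x F$ for some metric space $F$, we obtain equivalences
\[
\xymatrix@C-0.5pc{
Y\ar[r] & Y\x Y\ar[r] & Y\x Q\x F\ar[r] & [0,\infty)\x Q\x F\ar[r] & [0,\infty)\x Y\,.
}
\]
So we have to split off the bounded space $S$ as a factor of $Y$, and here the root map enters. The projection to $S$ is obtained from the diagram
\[
\xymatrix{
Y\cong\ell_p(Y) & \ell_1(Y)\ar[l]_-{R}\ar[r]^-{q} & B\ar[r]^-{\pi} & S\,.
}
\]
The bijection $R$ is a $p$-th root for $Y$-valued densities on $\mathbb N$; see Sect.~\ref{root}. The map $q$ is a barycenter in which each coordinate is damped by the mass lying behind it. It can be moved in every direction up to a radial error; see Sect.~\ref{moving}. The map $\pi$ of Sect.~\ref{ball} is a bundle projection which is insensitive to radial errors away from $0$. No inner product and no smoothness of the norm is used. Spaces containing $c_0$ are treated by an explicit formula in Sect.~\ref{czero}.

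Several further devices are borrowed. Sect.~\ref{ball} combines Klee's trick of copying a coordinate (see \cite{BP}) with the infinite repetition of \cite{Mazur}. The map $R$ is a variant of the Mazur map \cite[Chap.~9]{BL}. Sect.~\ref{cone} uses the decomposition method of \cite{Pel} and the shifting of coordinates known from the Hilbert cube, whose Lipschitz homogeneity was proved in \cite{Hohti}. The formula in Sect.~\ref{czero} is a discrete version of Pitman's transform \cite{Pitman}.

\subsection{The ball as a bundle over the sphere}\label{ball}
For $|v|\le4$ let $a_j=\rho(\frac jNv)-\rho(\frac{j-1}Nv)$, where $N$ is fixed and so large that always $|a_j|\le\frac12$. Then $g_v=\beta_{a_N}\circ\dots\circ\beta_{a_1}$ is a Lipschitz family on $S$ with $g_0=\Id$ and $g_v(u_0)=\rho(v)$.

\begin{lemma*}
Let $A=\{y\in Y:1\le|y|\le9\}$. There is a bi-Lipschitz homeomorphism $\eta$ of $A\x B$ which maps the interior of $A\x B$ in $Y\x Y$ onto itself, is the identity on $9S\x B$, and maps $S\x B$ into $\{(y,b):u_0^*(y)\ge2\}$.
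\end{lemma*}

\begin{proof}
In polar coordinates $A\x B=S\x K$ with $K=[1,9]\x B$. Let $\delta>0$ be small. Take a radial piecewise linear homeomorphism of $9B$ which fixes $9S$ and maps $B$ onto $\delta B$, and follow it by $v\mapsto v+\frac49(9-|v|)u_0$. The result is a bi-Lipschitz homeomorphism of $9B$ which fixes $9S$ and maps $B$ into $4u_0+2\delta B$.

The map $(r,b)\mapsto rb$ identifies $\partial K\setminus(\{9\}\x B^\circ)$ with $9B$. Transport our homeomorphism to this set, extend it by the identity on $\{9\}\x B$, and then extend it radially from the center $(5,0)$ of $K$. This gives a bi-Lipschitz homeomorphism $\alpha$ of the pair $(K,\partial K)$ with
\[
\alpha(\{1\}\x B)\subset[3,5]\x\{b\in S:|b-u_0|\le\delta\}\,.
\]
Let $J:Y\to Y'$ be a surjective linear isometry, and let $J':Y\to Y$ be $J^{-1}$ on $Y'$ and $0$ on $u_0$. Let $\psi:[1,9]\to[0,1]$ be Lipschitz with $\psi=1$ on $[3,5]$ and $\psi(9)=0$. Put $\eta=\eta_3\eta_2\eta_1$, where $\eta_1=\Id\x\alpha$ and
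\[
\eta_2(u,r,b)=\big(u,r,\beta_{\psi(r)Ju/2}(b)\big)\,,\qquad
\eta_3(u,r,b)=\big(g_{4\psi(r)J'b}^{-1}(u),r,b\big)\,.
\]
All three maps are bi-Lipschitz, preserve $S\x\partial K$, and are the identity for $r=9$.

For $r\in[3,5]$ the last component of $\eta_2(u,r,u_0)$ is $b=(u_0+\frac12Ju)/c$ with $c\le\frac32$. Thus $\rho(4J'b)=\rho(2u/c)=u$, and the first component of $\eta_3\eta_2(u,r,u_0)$ is $u_0$. The map $\eta_3\eta_2$ does not depend on $\delta$. So for small $\delta$ every point $(u,r,b)$ of $\eta(S\x\{1\}\x B)$ has $u_0^*(u)\ge\frac23$ and $r\ge3$.
\end{proof}

\begin{proposition*}
There is a bi-Lipschitz homeomorphism $\Phi:S\x B\to B$ with $\Phi(S\x S)=S$.
\end{proposition*}

\begin{proof}
For $t\in[0,1]$ let $U_t$ be the operator on $Y'$ which first rotates each plane $(e_j,e_{-j})$, $j\ge1$, by the angle $t\pi/2$, and then does the same to each plane $(e_j,e_{1-j})$, $j\ge1$. Then $U=U_1$ is an isometry with $Ue_j=\pm e_{j+1}$. Extend it to $Y$ by $Uu_0=u_0$. The points $y_n=20U^ne_0$, $n\ge0$, have mutual distances at least $20$.

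Let $t(s,r)\in[0,1]$ be a Lipschitz function with bounded support, equal to $1$ on $[2,9]\x[0,29]$ and to $0$ for $s\le1$. Then
\[
\sigma(su_0+y')=su_0+\hat U_{t(s,|y'|)}(y')
\]
is a bi-Lipschitz homeomorphism of $Y$ with bounded support. It is the identity on each $y_n+B$, and it equals $U$ on $(y_n+9B)\cap\{u_0^*\ge2\}$.

Let $Z=Y\x B$, $D_n=(y_n+B^\circ)\x B$ and $Z_\infty=Z\setminus\bigcup_{n\ge0}D_n$. Transport $\eta$ to $(y_n+A)\x B$ by the isometry $(y,b)\mapsto(U^ny+y_n,b)$, for all $n\ge0$, and extend by the identity. By gluing we get a bi-Lipschitz homeomorphism $\bar\eta$ of $Z_\infty$. Put
\[
\Theta=\bar\eta^{-1}\circ(\sigma\x\Id)\circ\bar\eta:Z_\infty\to Z_\infty\,.
\]
By the lemma, $\sigma\x\Id$ equals $U\x\Id$ on $\bar\eta((y_n+S)\x B)$. Moreover $U\x\Id$ conjugates the $n$-th copy of $\eta$ to the next one. Hence $\Theta=U\x\Id$ on $(y_n+S)\x B$, and we may extend $\Theta$ by $U\x\Id:D_n\to D_{n+1}$. By gluing, $\Theta$ is now a bi-Lipschitz homeomorphism from $Z$ onto $Z\setminus D_0$.

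The interior of $Z$ is the union of the interior of $Z_\infty$ and the sets $(y_n+B)\x B^\circ$, $n\ge0$. So it is mapped onto the interior of $Z\setminus D_0$. Also $\Theta$ is the identity outside a bounded set. Restricting to $(y_0+rB)\x B$ for large $r$, we obtain
\[
rB\x B\approx(rB\setminus B^\circ)\x B\approx S\x\big([1,r]\x B\big)\,,
\]
and the boundaries correspond. Both $rB\x B$ and $[1,r]\x B$ are balls in spaces isomorphic to $Y$.
\end{proof}

From now on $\ep=1/1200$. For $v\in B$ and $u\in S$ put $\nu(v)=\max(\ep,|v|)$ and
\[
(\pi(v),\pi'(v))=\Phi^{-1}\big(v/\nu(v)\big)\,,\qquad \la(v,u)=\nu(v)\,\Phi(u,\pi'(v))\,.
\]
These maps are Lipschitz, and $\nu(\la(v,u))=\nu(v)$ since $\Phi(S\x S)=S$. Therefore
\begin{equation*}\tag{b}
\begin{gathered}
\pi(\la(v,u))=u\,,\qquad \la(v,\pi(v))=v\,,\qquad \la(\la(v,u),\pi(v))=v\,,\\
\pi(tv)=\pi(v)\,,\quad \la(tv,u)=t\la(v,u)\qquad\text{if }t>0\text{ and }|v|,|tv|\in[\ep,1]\,.
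\end{gathered}
\end{equation*}

\subsection{The root map}\label{root}
Let $\D=\ell_1(Y)$. For $\ze=(\ze_n)_{n\ge1}\in\D$ we define the \emph{masses} and \emph{tail masses} by
\[
m_0=1\,,\qquad m_n=\max\big(|\ze_n|,\tfrac12m_{n-1}\big)\,,\qquad T_n=\sum_{j\ge n}m_j\qquad(n\ge1)\,.
\]
Then $1\le T_1<\infty$ and $T_{n+1}\ge\frac12T_n$. Quantities belonging to a second point $\ze'$ carry a prime. We have
\begin{equation*}\tag{c}
|m_n-m_n'|\le\max\big(|\ze_n-\ze_n'|,\tfrac12|m_{n-1}-m_{n-1}'|\big)\,,\qquad
\|m-m'\|_1\le2\|\ze-\ze'\|_1\,.
\end{equation*}
Let $\ga=1-1/p$. For a positive weight $\om=(\om_n)$ put $\|\xi\|_\om=\|(\om_n^{-\ga}\xi_n)\|_p$; this is the $L^p$-Fisher--Rao norm \cite{BLLM} at the density $\om$. The root map and the associated distance are
\[
R(\ze)=(m_n^{-\ga}\ze_n)_{n\ge1}\,,\qquad d(\ze,\ze')=\|R(\ze)-R(\ze')\|_p\,.
\]
In this section and the next, $C$ and $c$ denote positive constants which depend only on $p$ and on the cutoff function $\chi$ fixed below.

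\begin{lemma*}
The map $R:\D\to\ell_p(Y)$ is a bijection. With $\om=m+m'$ and $d=d(\ze,\ze')$,
\begin{equation*}\tag{d}
\|\ze-\ze'\|_\om\asymp d\,,\qquad \|m-m'\|_\om\le Cd\,,\qquad
\big|T_n^{1/p}-(T_n')^{1/p}\big|\le Cd\,.
\end{equation*}
\end{lemma*}

\begin{proof}
Put $z=R(\ze)$, $a_n=m_n^{1/p}$ and $\kappa=2^{-1/p}$. The definitions are equivalent to
\[
a_0=1\,,\qquad a_n=\max(|z_n|,\kappa a_{n-1})\,,\qquad \ze_n=a_n^{p-1}z_n\,.
\]
So $z\in\ell_p(Y)$ if and only if $a\in\ell_p$, and $R$ is a bijection. The recursion gives $\|a-a'\|_p\le d/(1-\kappa)$, and hence the last estimate in (d).

Since $\om_n\ge\frac12\om_{n-1}$, (c) shows that $x_n=\om_n^{-\ga}|m_n-m_n'|$ satisfies $x_n\le\om_n^{-\ga}|\ze_n-\ze_n'|+\kappa x_{n-1}$. Thus $\|m-m'\|_\om\le C\|\ze-\ze'\|_\om$.

Now fix $n$. By symmetry assume $t=a_n'/a_n\le1$, so that $m_n\le\om_n\le2m_n$. Then
\[
m_n^{-\ga}(\ze_n-\ze_n')=(z_n-z_n')+(1-t^{p-1})z_n'\,.
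\]
The norm of the last term is at most
\[
(1-t^p)a_n=m_n^{-\ga}(m_n-m_n')\le p(a_n-a_n')\,.
\]
So the $\ell_p$-norm of these error terms is bounded both by $C\|\ze-\ze'\|_\om$ and by $Cd$. This gives $\|\ze-\ze'\|_\om\asymp d$.
\end{proof}

We give $\D$ the metric $d$, so that it is isometric to $Y$. In particular, Lipschitz estimates on $\D$ need only be checked for $d\le1$. Put $\Omega_n=T_n+T_n'$. For $d\le1$, (d) and H\"older's inequality give
\begin{equation*}\tag{e}
\Omega_n\le C\big(1+\min(T_n,T_n')\big)\,,\qquad
\sum_{j\ge n}|m_j-m_j'|\le C\,\Omega_n^{\ga}\,d\,.
\end{equation*}

Fix a smooth nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(0)=0$ and $\chi=1$ on $[\ep,\infty)$. The \emph{barycenter} and the \emph{window} of $\ze$ are
\[
q(\ze)=\sum_{n\ge1}e^{-T_n}\ze_n\,,\qquad w_n(\ze)=\chi(T_n)-\chi(T_{n+1})\,.
\]
We have $|q|\le\sum e^{-T_n}(T_n-T_{n+1})\le\int_0^\infty e^{-t}dt=1$. Moreover $\sum w_n=1$ and $0\le w_n\le Cm_n$, and $w_n=0$ if $T_n\ge2\ep$. It follows that $\|w\|_m\le C$.

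\begin{lemma*}
The map $q:\D\to B$ is Lipschitz, and with $\om=m+m'$ we have
\begin{equation*}\tag{f}
\|w-w'\|_1\le C\|\ze-\ze'\|_1\,,\qquad \|w-w'\|_\om\le C\|\ze-\ze'\|_\om\,.
\end{equation*}
\end{lemma*}

\begin{proof}
Let $d\le1$. By (e),
\begin{align*}
|q-q'|&\le\sum_n e^{-\min(T_n,T_n')}\big(|\ze_n-\ze_n'|+\om_n|T_n-T_n'|\big)\\
&\le C\sum_n\om_ne^{-c\Omega_n}\Big(\frac{|\ze_n-\ze_n'|}{\om_n}+d\Big)\,,
\end{align*}
where the factor $\Omega_n^\ga$ has been absorbed into the exponential. The weights $\om_ne^{-c\Omega_n}$ have sum at most $1/c$. So H\"older's inequality and (d) give $|q-q'|\le Cd$.

Next write $w_n=m_n\int_0^1\chi'(tT_n+(1-t)T_{n+1})\,dt$. Let $k$ be the least index with $\min(T_k,T_k')<2\ep$. Put $b_n=\min(m_n,m_n')$ for $n\ge k$ and $b_n=0$ for $n<k$. Then, for arbitrary $\ze,\ze'$,
\[
|w_n-w_n'|\le C|m_n-m_n'|+Cb_n\sum_{j\ge k}|m_j-m_j'|\,,\qquad \|b\|_\om^p\le\|b\|_1\le2\ep\,.
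\]
The first estimate in (f) now follows from (c). The second follows from (d) and (e) if $d\le1$, and from (d) and $\|w\|_\om+\|w'\|_\om\le C$ if $d\ge1$.
\end{proof}

\subsection{Moving the barycenter}\label{moving}
We add a vector $h\in Y$ to $\ze$ by spreading it over the window. To make this reversible, we define $G_h\ze=\tilde\ze$ by the symmetric equation
\begin{equation*}\tag{g}
\tilde\ze=\ze+\tfrac12\big(w(\ze)+w(\tilde\ze)\big)\,h\,.
\end{equation*}
The gain of mass is $s(\ze,h)=T_1(G_h\ze)-T_1(\ze)$.

\begin{proposition*}
There is $0<\tau\le\ep/10$ such that \thetag{g} has a unique solution for $|h|\le\tau$. We have $G_0=\Id$ and $G_{-h}=G_h^{-1}$, and both $G_h\ze$ and $s(\ze,h)$ are Lipschitz on $\D\x\tau B$. Moreover
\begin{equation*}\tag{h}\boxed{\;
q(G_h\ze)=e^{-s(\ze,h)}q(\ze)+h+E(\ze,h)
\;}\end{equation*}
where, for fixed $\ze$, the maps $s$ and $E$ vanish at $h=0$ and have Lipschitz constants at most $4$ and $\frac1{10}$ in $h$.
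\end{proposition*}

\begin{proof}
For small $\tau$ the right-hand side of (g) is a $\frac12$-contraction in $\tilde\ze$ for $\|\cdot\|_1$, by (f). This gives existence and uniqueness, and hence $G_0=\Id$ and $G_{-h}=G_h^{-1}$. As $\|w\|_1=1$, it also gives $\|G_h\ze-G_{h'}\ze\|_1\le2|h-h'|$. By (c), each $T_n(G_h\ze)$ is $4$-Lipschitz in $h$, and so is $s$.

Since $w_n\le Cm_n$, we have $|\tilde\ze_n-\ze_n|\le\frac13(m_n+\tilde m_n)$ for small $\tau$. By (c) and induction, $|\tilde m_n-m_n|\le\frac13(m_n+\tilde m_n)$, that is,
\[
\tfrac12m_n\le\tilde m_n\le2m_n\,.
\]
Let $\tilde\ze'=G_{h'}\ze'$. The weights $\om=m+m'$ and $\tilde m+\tilde m'$ agree up to a factor $2$. So (f), (g) and $\|w\|_m\le C$ yield
\[
\|\tilde\ze-\tilde\ze'\|_\om\le C\|\ze-\ze'\|_\om+C\tau\|\tilde\ze-\tilde\ze'\|_\om+C|h-h'|\,.
\]
All terms are finite by (d). Taking $C\tau\le\frac12$, we see from (d) that $G$ is Lipschitz.

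Let $I=\{n:T_n(\ze)<4\ep\}$, which is a final segment of $\mathbb N$. For $n\notin I$ both $T_n$ and $\tilde T_n$ are at least $2\ep$, so both windows vanish. Hence
\[
\tilde\ze_n=\ze_n\,,\qquad \tilde m_n=m_n\,,\qquad \tilde T_n=T_n+s\qquad(n\notin I)\,.
\]
Given $\ze,\ze'$ with $d\le1$, let $k$ be the least index with $\min(T_k,T_k')<4\ep$. Then $s(\ze,h)=\tilde T_k-T_k$ and $s(\ze',h)=\tilde T_k'-T_k'$. These four tail masses are bounded by $C$, because of (e). Since $T_k^{1/p}$ and $G$ are Lipschitz, $s$ is Lipschitz in $\ze$.

Finally $h=\sum_{n\in I}(\tilde\ze_n-\ze_n)$, so (h) holds with
\[
E=\sum_{n\in I}\big(e^{-\tilde T_n}-1\big)\tilde\ze_n+\sum_{n\in I}\big(1-e^{-s-T_n}\big)\ze_n\,.
\]
On $I$ we have $\tilde T_n\le8\ep$, $\sum_I|\tilde\ze_n|\le8\ep$ and $\sum_I|\ze_n|\le4\ep$; also $e^{|s|}\le2$. Thus the Lipschitz constant of $E$ in $h$ is at most $2\cdot8\ep+4\cdot8\ep+8\cdot4\ep=80\ep<\frac1{10}$.
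\end{proof}

\subsection{The sphere is a factor of $\ell_p$}\label{factor}
Let $P=\pi\circ q:\D\to S$. This is a Lipschitz map, and we now construct a transport between its fibers.

\begin{lemma*}
There are $\delta>0$ and a Lipschitz map $\Lambda$ from $\{(\ze,u)\in\D\x S:|u-P(\ze)|\le\delta\}$ to $\D$ such that
\[
P(\Lambda(\ze,u))=u\,,\qquad \Lambda\big(\Lambda(\ze,u),P(\ze)\big)=\ze\,.
\]
\end{lemma*}

\begin{proof}
Let $\vartheta$ be $0$ on $[0,4\ep]$, $1$ on $[5\ep,\infty)$, and affine in between. For $h\in\tau B$ put
\[
v=q(\ze)\,,\qquad \tilde v=q(G_h\ze)\,,\qquad s=s(\ze,h)\,,\qquad \theta=\vartheta(|v|+|\tilde v|)\,.
\]
We solve for $h$ the equation
\begin{equation*}\tag{i}
\tilde v=e^{-\theta s}\la(v,u)\,.
\end{equation*}
It says that $h$ is a fixed point of $f(h)=h+e^{-\theta s}\la(v,u)-\tilde v$. By (h),
\[
f(h)=(e^{-\theta s}-e^{-s})\,v+e^{-\theta s}\big(\la(v,u)-v\big)-E(\ze,h)\,.
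\]
By (h) again, $\tilde v$ is $10$-Lipschitz in $h$. Hence $|\tilde v-v|\le\ep$, and $\theta s$ has Lipschitz constant at most $4+4\tau\cdot10/\ep\le8$.

The first term of $f$ vanishes if $|v|\ge5\ep$. Otherwise its Lipschitz constant is at most $(16+8)\,5\ep=\frac1{10}$. By (b) we can choose $\delta$ so small that $|\la(v,u)-v|\le\tau/2$ whenever $|u-\pi(v)|\le\delta$. Then the second term has Lipschitz constant at most $8\tau<\frac1{10}$, and $|f(0)|\le\tau/2$. So $f$ is a $\frac12$-contraction of $\tau B$. It is Lipschitz in $(\ze,u)$, uniformly in $h$. Thus (i) has a unique solution $h\in\tau B$, which is Lipschitz in $(\ze,u)$. Put $\Lambda(\ze,u)=G_h\ze$.

If $\theta\ne0$, then $|v|+|\tilde v|>4\ep$, so $|v|$, $|\tilde v|$ and $|\la(v,u)|$ all lie in $[\ep,1]$. Whether or not $\theta=0$, (b) and (i) therefore give
\[
\pi(\tilde v)=u\,,\qquad v=e^{\theta s}\la(\tilde v,\pi(v))\,.
\]
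The first equation is $P(G_h\ze)=u$. Since $G_{-h}G_h\ze=\ze$ and $s(G_h\ze,-h)=-s$, the second says that $-h$ solves (i) for the pair $(G_h\ze,P(\ze))$. Uniqueness gives the last assertion.
\end{proof}

\begin{proposition*}
With $F_0=P^{-1}(u_0)$ we have $Y\approx S\x F_0$.
\end{proposition*}

\begin{proof}
For $u\in S$ let $u_j=\rho(\frac jNu)$, $0\le j\le N$, where $N$ is so large that always $|u_j-u_{j-1}|\le\delta$. This chain runs from $u_0$ to $u$. By the lemma, $\Lambda(\,\cdot\,,u_j)$ maps $P^{-1}(u_{j-1})$ bijectively onto $P^{-1}(u_j)$, with inverse $\Lambda(\,\cdot\,,u_{j-1})$. Composing these $N$ maps gives a Lipschitz bijection $S\x F_0\to\D$. Its inverse runs backwards through the chain of $u=P(\ze)$, so it is Lipschitz too.
\end{proof}

\subsection{Absorbing the angular coordinate}\label{cone}
Let
\[
Q=\Big\{z\in S^\Z:\sum_k2^{kp}|z_k-u_0|^p<\infty\Big\}\,,\qquad
d_Q(z,z')^p=\sum_k2^{kp}|z_k-z_k'|^p\,.
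\]
Take an equivalence $\varphi:Y\to S\x F_0$, translated so that $\varphi(0)=(u_0,\ze^0)$. Define $F$ from $(F_0,\ze^0)$ in the same way as $Q$ from $(S,u_0)$. Then $(y_k)\mapsto(\varphi(2^{-k}y_k))$ is a bi-Lipschitz bijection from $\ell_p(\Z;Y)\cong Y$ onto $Q\x F$. Thus
\begin{equation*}\tag{j}
Y\approx Q\x F\,.
\end{equation*}
Let $I_k:S\x Q\to Q$ be the insertion at the place $k$. That is, the $j$-th entry of $I_k(u,z)$ is $z_j$ for $j>k$, $u$ for $j=k$, and $z_{j+1}$ for $j<k$. The map $I_0$ is a bi-Lipschitz bijection, so (j) implies $S\x Y\approx Y$.

The maps $I_k$ and $I_{k+1}$ differ by a transposition of two entries. The next lemma interpolates between them.

\begin{lemma*}
There is a bi-Lipschitz homeomorphism $\Psi$ of $[1,2]\x S\x S\x S$ with $\Psi(1,u,v,w)=(1,u,v,w)$ and $\Psi(2,u,v,w)=(2,v,u,w)$.
\end{lemma*}

\begin{proof}
Let $\Sigma$ exchange the summands of $V=Y\oplus_pY$. It is $\Id$ on the diagonal and $-\Id$ on the antidiagonal. The antidiagonal is isomorphic to $Y\oplus Y$, and rotating it gives a Lipschitz path of invertible operators $A_t$ from $A_0=\Id$ to $A_1=\Sigma$.

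The square of an equivalence $S\x Y\to Y$ is an equivalence $L:S\x S\x V\to V$. It conjugates $(u,v,y)\mapsto(v,u,\Sigma y)$ to $\Sigma$. Choose $r_0$ with $L(S\x S\x B_V)\subset r_0B_V$. Let $\Gamma(x)=\hat A_{t(|x|)}(x)$, where $t$ is Lipschitz, equal to $1$ on $[0,r_0]$ and to $0$ on $[r_0+1,\infty)$.

Then $L^{-1}\Gamma L$ is bi-Lipschitz. It equals $(u,v,y)\mapsto(v,u,\Sigma y)$ for $|y|\le1$, and it is the identity for $|y|\ge r_1$ if $r_1$ is large. So it preserves the shell $1\le|y|\le r_1$, which in polar coordinates is $[1,r_1]\x S\x S\x S_V$. On this shell, follow it by $(r,u,v,w)\mapsto(r,u,v,\hat A_{t}(w))$ with $t=(r_1-r)/(r_1-1)$. This removes $\Sigma$ at $r=1$. It remains to reverse and rescale the interval, and to identify $S_V$ with $S$.
\end{proof}

\begin{proposition*}
$Y\x Q\approx[0,\infty)\x Q$.
\end{proposition*}

\begin{proof}
Put $H(0,z)=(0,z)$. For $u\in S$ and $2^k\le r\le2^{k+1}$ define $H(ru,z)=(t,\bar z)$ by
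\begin{gather*}
(2^{-k}t,\bar z_{k+1},\bar z_k,\bar z_{k-1})=\Psi(2^{-k}r,z_{k+1},u,z_k)\,,\\
\bar z_j=z_j\quad(j>k+1)\,,\qquad \bar z_j=z_{j+1}\quad(j<k-1)\,.
\end{gather*}
At $r=2^k$ this is $(2^k,I_k(u,z))$, and at $r=2^{k+1}$ it is $(2^{k+1},I_{k+1}(u,z))$. So the definitions on adjacent shells agree, and $H$ is a bijection onto $[0,\infty)\x Q$. By (a), it maps the $k$-th shell onto $[2^k,2^{k+1}]\x Q$ with bi-Lipschitz constants independent of $k$. Moreover
\[
r/2\le t\le2r\,,\qquad d_Q(z,\bar z)\le8r\,.
\]

Consider two points $(ru,z)$ and $(r'u',z')$ with $r\le r'$; we may assume $r'>0$. Suppose first that $r\ge r'/8$. Then at most four shells are involved. We pass from one point to the other by changing first the radius and then the remaining coordinates, and we do the same in the target. By (a), the estimates on the shells give Lipschitz bounds in both directions.

If $r<r'/8$, then $t\le t'/2$, so $|ru-r'u'|\asymp r'\asymp|t-t'|$. Also $d_Q(z,z')$ and $d_Q(\bar z,\bar z')$ differ by at most $16r'$. Hence the distances in the source and in the target are again comparable.
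\end{proof}

Together with (j), this establishes the first diagram of the overview.

\begin{corollary*}
$\ell_p\approx[0,\infty)\x\ell_p$ for $1\le p<\infty$.
\end{corollary*}

\subsection{Spaces containing $c_0$}\label{czero}
Here no complement is needed. For real numbers with $a+b=M+M'$ we have
\begin{equation*}\tag{k}
M'=\min(M,a)\iff M=\max(M',b)\,,
\end{equation*}
because both sides say that $\min(M-M',a-M')=0$.

\begin{proposition*}
If a Banach space $X$ contains a copy of $c_0$, then $X\x\R\approx X\x[0,\infty)$.
\end{proposition*}

\begin{proof}
Let $(e_n)_{n\ge1}$ in $X$ be equivalent to the unit vector basis of $c_0$. By Hahn--Banach there is a bounded biorthogonal sequence $(e_n^*)$. The function $L(x)=\liminf e_n^*(x)$ is Lipschitz, and it is invariant under translations by the closed span of the $e_n$. The set $W=\{(y,M)\in X\x\R:M\le L(y)\}$ is equivalent to $X\x[0,\infty)$, via $(y,M)\mapsto(y,L(y)-M)$.

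Given $(x,t)\in X\x\R$, put
\begin{gather*}
M_1=t\,,\qquad M_{n+1}=\min\big(M_n,e_n^*(x)\big)\,,\qquad M=\lim M_n\,,\\
y=x-\sum_n(M_n+M_{n+1}-2M)\,e_n\,.
\end{gather*}
The coefficients tend to $0$, and $M\le L(x)=L(y)$. So $(y,M)\in W$. Conversely, given $(y,M)\in W$, put
\begin{gather*}
b_n=2M-e_n^*(y)\,,\qquad M_n=\max\Big(M,\sup_{k\ge n}b_k\Big)\,,\qquad t=M_1\,,\\
x=y+\sum_n(M_n+M_{n+1}-2M)\,e_n\,.
\end{gather*}
Here $M_n\to M$, since $\limsup b_n=2M-L(y)\le M$.

In both constructions the $M_n$ are Lipschitz functions of the data, uniformly in $n$. So both maps are Lipschitz. In both we have $e_n^*(x)+b_n=M_n+M_{n+1}$, where $b_n=2M-e_n^*(y)$. By (k), the recursion of the first construction is then equivalent to $M_n=\max(M_{n+1},b_n)$. For a sequence tending to $M$, this recursion is equivalent to the formula of the second construction. Hence the two maps are inverse to each other.
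\end{proof}

\subsection{From half-spaces to balls}\label{balls}
We can now prove the theorem. The passage from (1) to (2) is a stereographic projection; for Hilbert space it is contained in \cite{Ives}.

\begin{proof}[Proof of the theorem]
After a translation and a change of norm, $X=X_0\oplus_1\R$ and $X_+=X_0\x[0,\infty)$. If $X$ contains $c_0$, then so does $X_0$, and (1) follows from Sect.~\ref{czero}. If $X\cong\ell_p\oplus X'$, then $X_0\cong X$, and (1) follows from the corollary in Sect.~\ref{cone}.

Define a bijection $\Pi$ from $X\cup\{\infty\}$ onto the sphere of $X\oplus_1\R$ by $\Pi(\infty)=(0,1)$ and
\[
\Pi(ru)=(ru,r-1)\quad(r\le1)\,,\qquad \Pi(ru)=(u/r,1-1/r)\quad(r\ge1)\,.
\]
Then
\[
|\Pi(x)-\Pi(x')|\asymp\frac{|x-x'|}{(1+|x|)(1+|x'|)}\,.
\]
Indeed, if both norms are at least $1$, this follows from (a). If both are at most $2$, it holds because $\Pi$ and its inverse $(y,t)\mapsto y/(1-\max(t,0))^2$ are Lipschitz there. In the remaining case both sides are comparable to $1$.

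Let $f:X_+\to X$ be an equivalence with $f(0)=0$, and put $f(\infty)=\infty$. As $|f(x)|\asymp|x|$, the map $\Pi f\Pi^{-1}$ is an equivalence from the closed half-sphere
\[
\{(x_0,x_1,t)\in X_0\x\R\x\R:|x_0|+|x_1|+|t|=1,\ x_1\ge0\}
\]
onto the whole sphere. The half-sphere is the graph of a Lipschitz function over the unit ball of $X_0\oplus_1\R$. Hence $B_X\approx S_{X\oplus\R}$. This sphere is connected, so compositions of the maps $\beta_a$ act transitively on it. This proves (2), and (3) follows.
\end{proof}

\subsection{Example}
An involution of a nonempty closed convex set in a Banach space has a fixed point if its Lipschitz constant is less than $2$ \cite{GZ}. It has been asked whether any bound on the constant is needed, for involutions or for maps of period $n$; see \cite{GK,KK}, and \cite{PF} for estimates.

Let $X$ be as in the theorem. Transporting the antipodal map of $S_{X\oplus\R}$ to the ball, we get a Lipschitz map
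\[
T:B_X\to B_X\,,\qquad T^2=\Id\,,\qquad \inf_{x\in B_X}|x-Tx|>0\,.
\]
So a bound is needed in each of these spaces. If $X$ is $c_0$, $C[0,1]$, $\ell_p$ or $L_p[0,1]$, $1\le p\le\infty$, then $X\oplus\R\cong X\oplus X$ is isomorphic to a complex Banach space. Multiplication by a primitive $n$-th root of unity then gives such a map of any period $n\ge2$.

\subsection{Example}
Let $M$ be a compact manifold of positive dimension with a smooth positive probability density $\mu_0$, and let $1\le p<\infty$. Give the set of all integrable probability densities the distance
\[
\big\|(\mu/\mu_0)^{1/p}-(\mu'/\mu_0)^{1/p}\big\|_{L_p(\mu_0)}\,.
\]
For $p=1$ this is the total variation distance. For $p=2$ it is the Hellinger distance, which is equivalent to the Fisher--Rao distance. The root map identifies this space with the nonnegative part of the sphere of $L_p=L_p(\mu_0)$, which is nowhere dense in that sphere. Nevertheless it is Lipschitz equivalent to the whole sphere.

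To see this, extend radially the map from the half-sphere to the sphere in Sect.~\ref{balls}. For $X=\ell_p$ we get a positively homogeneous equivalence $\ell_p\x[0,\infty)\approx\ell_p$. There is also a positively homogeneous equivalence $[0,\infty)^2\approx\R\x[0,\infty)$. Applying both pointwise, we obtain for the nonnegative cone $L_p^+$ that
\[
L_p^+\cong L_p^+\x L_p^+\approx L_p\x L_p^+\cong L_p(\ell_p)\x L_p^+\approx L_p(\ell_p)\cong L_p\,.
\]
The composite is positively homogeneous, and normalizing it gives the assertion.

\subsection{Example}
In $c_0$ the corresponding map is explicit. For $x=(x_n)_{n\ge1}$ put
\[
M_n=\sup_{k\ge n}x_k\,,\qquad y_0=M_1\,,\qquad y_n=M_n+M_{n+1}-x_n\,.
\]
By (k), the map $x\mapsto(y_n)_{n\ge0}$ is a bijection from $c_0$ onto its nonnegative cone. The inverse is given by $M_n=\min(y_0,\dots,y_{n-1})$ and $x_n=M_n+M_{n+1}-y_n$. Both maps are $3$-Lipschitz.

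\begin{thebibliography}{99}

\bibitem{BLLM} M.~Bauer, A.~Le Brigant, Y.~Lu, and C.~Maor.
The $L^p$-Fisher--Rao metric and Amari--\v Cencov $\alpha$-connections.
\emph{Calc. Var. Partial Differential Equations} 63, 2024.

\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss.
\emph{Geometric Nonlinear Functional Analysis, Vol.~1}.
Amer. Math. Soc. Colloq. Publ. 48, 2000.

\bibitem{BS} Y.~Benyamini and Y.~Sternfeld.
Spheres in infinite-dimensional normed spaces are Lipschitz contractible.
\emph{Proc. Amer. Math. Soc.} 88:439--445, 1983.

\bibitem{BP} C.~Bessaga and A.~Pe\l czy\'nski.
\emph{Selected Topics in Infinite-Dimensional Topology}. PWN, Warsaw, 1975.

\bibitem{BM} M.~Bruveris and P.~W. Michor.
Geometry of the Fisher--Rao metric on the space of smooth densities on a compact manifold.
arXiv:1607.04550, 2016.

\bibitem{GK} K.~Goebel and W.~A. Kirk.
\emph{Topics in Metric Fixed Point Theory}. Cambridge Univ. Press, 1990.

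\bibitem{GZ} K.~Goebel and E.~Z\l otkiewicz.
Some fixed point theorems in Banach spaces.
\emph{Colloq. Math.} 23:103--106, 1971.

\bibitem{Hohti} A.~Hohti.
On Lipschitz homogeneity of the Hilbert cube.
\emph{Trans. Amer. Math. Soc.} 291:75--86, 1985.

\bibitem{Ives} D.~Ives.
A note on Lipschitz isomorphisms in Hilbert spaces.
\emph{Comment. Math. Univ. Carolin.} 51:427--430, 2010.

\bibitem{KK} W.~Kaczor and M.~Koter-M\'orgowska.
Rotative mappings and mappings with constant displacement.
In \emph{Handbook of Metric Fixed Point Theory}, pages 323--337. Kluwer, 2001.

\bibitem{Klee} V.~Klee.
Convex bodies and periodic homeomorphisms in Hilbert space.
\emph{Trans. Amer. Math. Soc.} 74:10--43, 1953.

\bibitem{Mazur} B.~Mazur.
On embeddings of spheres.
\emph{Bull. Amer. Math. Soc.} 65:59--65, 1959.

\bibitem{Nahum} R.~Nahum.
On the Lipschitz equivalence of unit balls and spheres in normed spaces.
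Preprint, cited in \cite{Ives}.

\bibitem{Pel} A.~Pe\l czy\'nski.
Projections in certain Banach spaces.
\emph{Studia Math.} 19:209--228, 1960.

\bibitem{PF} V.~P\'erez Garc\'ia and H.~Fetter Nathansky.
Fixed points of periodic mappings in Hilbert spaces.
\emph{Ann. Univ. Mariae Curie-Sk\l odowska Sect. A} 64(2):37--48, 2010.

\bibitem{Pitman} J.~W. Pitman.
One-dimensional Brownian motion and the three-dimensional Bessel process.
\emph{Adv. in Appl. Probab.} 7:511--526, 1975.

\end{thebibliography}

\end{document}
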